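\documentclass[a4paper, 10pt]{article}

\usepackage{amsmath,amsthm}
\usepackage{amsfonts,amssymb}
\usepackage{enumerate}
\usepackage{hyperref}
\hypersetup{urlcolor=blue,linkcolor=black,citecolor=black,colorlinks=true}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{defi}[theorem]{Definition}

\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\begin{center}
{\LARGE \textbf{Stationary currents of exclusion processes\\[.2cm] in an arbitrary one-dimensional environment}}\\
\vspace{.8cm}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\textbf{Abstract:}
We give a necessary and sufficient condition for a nearest-neighbour exclusion process on $\Z$, with arbitrary bounded positive rates, to have a non-reversible stationary measure: a lone particle must cross the bonds, in one of the two directions, in uniformly bounded mean time. This closes the gap between the sufficient conditions of Chayes and Liggett. For elliptic rates, we show moreover that the largest stationary current is $e^{-H/2}$ up to a power of a length scale, where $H$ is the highest barrier of the potential. As an application, we prove the decay exponents predicted in the physics literature for the current through a disordered segment.\\

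\textbf{Keywords:} Exclusion process, stationary measures, maximal current, random environment.

\section{Introduction}
\subsection{Notation}

We call \emph{bond $i$} the pair $\{i,i+1\}$, and \emph{environment} a family $(p_i,q_i)_{i\in\Z}$ of numbers in $]0,1]$. In the associated exclusion process, a particle jumps from $i$ to $i+1$ at rate $p_i$ and from $i+1$ to $i$ at rate $q_i$, provided that the target site is empty. On local functions of $\eta\in\{0,1\}^\Z$, the generator reads
$$
Lf(\eta)=\sum_{i\in\Z}\big(p_i\eta_i(1-\eta_{i+1})+q_i\eta_{i+1}(1-\eta_i)\big)\big(f(\eta^i)-f(\eta)\big),
$$
where $\eta^i$ is obtained by exchanging $\eta_i$ and $\eta_{i+1}$. A probability measure $\mu$ is stationary if and only if $\int Lf\,d\mu=0$ for every local $f$, see \cite[Chap.~I]{Lig}. It is reversible if and only if
\begin{equation}\label{eq:rev}
p_i\,\mu(A)=q_i\,\mu(\{\eta^i;\ \eta\in A\})
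\end{equation}
for every $i$ and every cylinder $A\subset\{\eta_i=1,\eta_{i+1}=0\}$. The \emph{current} of a stationary measure is
$$
\phi(\mu):=p_i\,\mu(\eta_i=1,\eta_{i+1}=0)-q_i\,\mu(\eta_i=0,\eta_{i+1}=1).
$$
Taking $f(\eta)=\eta_i$ shows that it does not depend on $i$. We denote by $\Phi$ the supremum of $\phi(\mu)$ over all stationary measures. The empty configuration shows that $\Phi\geq0$.

The \emph{potential} $V$ is defined by
$$V_0=0,\qquad V_{i+1}-V_i=\log\frac{q_i}{p_i}.$$
We write $\E_i$ for the expectation associated with a lone particle started from $i$, and $T_j$ for its hitting time of $j$.

Finally, let $\Lambda=[a,b]$ be an interval of $\Z$, with $a<b$. The \emph{open process} on $\Lambda$ follows the above rules inside $\Lambda$. In addition, a particle is created at $a$ at rate $p_{a-1}$ if this site is empty, and a particle at $b$ is removed at rate $p_b$. This is an irreducible finite Markov chain. We denote by $J(\Lambda)$ its stationary current, and we set $J_N:=J([1,N])$.

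\subsection{Motivations}

Whatever the environment, the product measures with densities $z_i/(1+z_i)$, where $z_i$ is proportional to $e^{-V_i}$, are reversible. The reversible measures are well understood, see \cite[Chap.~VIII]{Lig} and \cite{Jun}. The first question in the study of stationary measures is therefore whether there are any others.

For constant rates, Liggett \cite{Lig76} found all the stationary measures, and non-reversible ones exist exactly when $p\neq q$. Jung \cite{Jun} treated environments whose drift vanishes at infinity. The general question was taken up by Chayes and Liggett \cite{CL}. They obtained sufficient conditions for the existence of non-reversible stationary measures, and other sufficient conditions for their non-existence. These conditions match when the environment is i.i.d., in which case the drift must be bounded away from zero, with the same sign, at every site. To our knowledge, no necessary and sufficient condition was known for a general environment.

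The i.i.d.\ answer gives little hint of the general one. In such an environment every pattern is repeated arbitrarily many times in a row, so that favourable and unfavourable bonds never have the opportunity to compensate each other. We shall see that the right notion is the following.

\begin{defi}
An environment is uniformly ballistic to the right if $\sup_i\E_i[T_{i+1}]<\infty$, and uniformly ballistic to the left if $\sup_i\E_i[T_{i-1}]<\infty$.
\end{defi}

When there is no stationary current on $\Z$, the next question is how fast $J_N$ goes to $0$. For a constant drift opposed to the boundary conditions, the exact solution of Blythe, Evans, Colaiori and Essler \cite{BECE} gives the exponential order $(p/q)^{N/2}$. The factor $1/2$ appears because an uphill stretch gets half filled: holes cross its lower half and particles cross its upper half. This picture has been applied to disordered environments by Tripathy and Barma \cite{TB}, Harris and Stinchcombe \cite{HS}, and Juh\'asz, Santen and Igl\'oi \cite{JSI}. It predicts that the current is governed by one half of the highest barrier. An upper bound of this type on the flow through a trap was proved by Lacoin and Yang \cite{LY}, in their work on mixing times.

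In both questions, the difficulty is to bound the current from below when the drift changes sign. The stationary measure is then unknown, and a comparison with constant rates gives nothing. We shall instead slow the process down, in a non-local way, until it has a product stationary measure.

\subsection{Statement of the main results}

\begin{theorem}\label{theo:crit}
Consider an arbitrary environment.
\begin{enumerate}
\item A stationary measure is reversible if and only if its current is zero.
\item The following assertions are equivalent:
\begin{enumerate}[$a)$]
\item there exists a stationary measure with positive current,
\item the environment is uniformly ballistic to the right,
\item $\inf_i p_i>0$, and there exist $A,\alpha>0$ such that
\begin{equation}\label{eq:drift}
\forall i\leq j,\qquad V_j-V_i\leq A-\alpha(j-i).
\end{equation}
\end{enumerate}
\item There exists a non-reversible stationary measure if and only if the environment is uniformly ballistic, either to the right or to the left.
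\end{enumerate}
\end{theorem}

\begin{remark}
Point 1.\ goes back to \cite{CL}. We include a proof, since it follows from the same inequality as the implication $a)\Rightarrow c)$. Condition (\ref{eq:drift}) is incompatible with its mirror image, so that currents of both signs never coexist. When the environment is not uniformly ballistic, Theorem \ref{theo:crit} identifies the stationary measures with the reversible ones. When it is, we do not classify the stationary measures with non-zero current.
\end{remark}

To state the quantitative version, we introduce the highest barrier and the length needed to recover from it:
$$
H:=\sup_{i\leq j}(V_j-V_i),\qquad \ell:=\inf\{n\geq1;\ \forall i\in\Z,\ V_{i+n}\leq V_i-H-2\},
$$
with $\inf\emptyset=\infty$. We also set $H_N:=\max_{1\leq i\leq j\leq N}(V_j-V_i)$.

\begin{theorem}\label{theo:bounds}
Let $\delta>0$. There exists $c>0$, depending only on $\delta$, such that the following holds for every environment with values in $[\delta,1]$.
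\begin{enumerate}
\item If $\ell=\infty$, then $\Phi=0$. Otherwise,
$$c\,\ell^{-9}\,e^{-H/2}\;\leq\;\Phi\;\leq\;2\,e^{-H/2}.$$
\item For every $N\geq2$,
$$c\,N^{-9}\,e^{-H_N/2}\;\leq\; J_N\;\leq\;2\,e^{-H_N/2}.$$
\end{enumerate}
\end{theorem}

\begin{remark}
We have not tried to optimize the exponent $9$, but some power of $\ell$ is needed. Indeed, for constant rates $p>q$ we have $H=0$, while $\Phi=(p-q)/4$ is of order $1/\ell$.
\end{remark}

\begin{theorem}\label{theo:iid}
Assume that the pairs $(p_i,q_i)$ are i.i.d.\ with values in $[\delta,1]^2$. Set $\xi:=\log(q_0/p_0)$, and assume that $\Pb(\xi>0)>0$.
\begin{enumerate}
\item If $\E[\xi]<0$, let $\kappa>0$ be the solution of $\E[e^{\kappa\xi}]=1$. Then, almost surely,
$$\log J_N=-\frac{1}{2\kappa}\log N+O(\log\log N).$$
\item If $\E[\xi]=0$ and $\sigma^2:=\E[\xi^2]$, then, with $B$ a standard Brownian motion,
$$-\frac{\log J_N}{\sigma\sqrt N}\;\xrightarrow[N\rightarrow+\infty]{\text{(law)}}\;\frac12\sup_{t\leq1}|B_t|.$$
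\item If $\E[\xi]>0$, then $-\frac1N\log J_N$ converges almost surely to $\frac12\E[\xi]$.
\end{enumerate}
\end{theorem}

\noindent
The exponent $1/(2\kappa)$ is the one predicted in \cite{JSI}.

\begin{example}
Let us apply Theorem \ref{theo:crit} to three families of environments.
\begin{enumerate}[$\bullet$]
\item Let $S$ be a uniquely ergodic homeomorphism of a compact metric space, with invariant probability $\pi$. Take $p_i=p(S^i\omega)$ and $q_i=q(S^i\omega)$, where $p$ and $q$ are continuous with values in $]0,1]$. Birkhoff averages converge uniformly. Hence, for every $\omega$, a non-reversible stationary measure exists if and only if $\int\log(p/q)\,d\pi\neq0$. This covers periodic and quasi-periodic environments, however large the proportion of bonds which oppose the mean drift.
\item Let $(p_i,q_i)=(p,q)$, with $p>q$, except on a set of defects where $(p_i,q_i)=(q,p)$. A positive current exists if and only if, for some $n$ and $\varepsilon>0$, every $n$ consecutive bonds contain at most $(\frac12-\varepsilon)n$ defects.
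\item If the pairs $(p_i,q_i)$ are i.i.d., a positive current exists if and only if $\operatorname{ess\,inf}p_0>0$ and $\operatorname{ess\,sup}q_0/p_0<1$, in agreement with \cite{CL}.
\end{enumerate}
\end{example}

\subsection{Organization}

The proofs are arranged in the following way.
\begin{enumerate}[$\bullet$]
\item Section 2 expresses $J(\Lambda)$ as the value of a maximal flow problem on the set of configurations, and $\Phi$ as the limit of $J(\Lambda)$.
\item Section 3 contains the two upper bounds on the current. The first one comes from entropy production, and the second one from a coupling with a reversible process.
\item Section 4 is the core of the paper. We construct a flow from a totally asymmetric process running on a sparse set of sites, and we complete the proofs of Theorems \ref{theo:crit} and \ref{theo:bounds}.
\item Section 5 deals with random environments.
\item Section 6 gathers two elementary lemmas on random walks.
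\end{enumerate}

\section{Preliminaries}

Throughout this section, $\Lambda=[a,b]$ with $a<b$.\\

\noindent
$\bullet$ We call $a,\ldots,b-1$ the \emph{inner} bonds of $\Lambda$, and $a-1$ and $b$ its \emph{boundary} bonds. A configuration $\eta\in\{0,1\}^\Lambda$ is completed by $\eta_{a-1}=1$ and $\eta_{b+1}=0$. An \emph{edge} is a pair $(\eta,i)$ with $a-1\leq i\leq b$, $\eta_i=1$ and $\eta_{i+1}=0$. We then write $\eta^i\in\{0,1\}^\Lambda$ for the configuration obtained once the particle has crossed bond $i$. We call $\eta\rightarrow\eta^i$ a \emph{forward move} and $\eta^i\rightarrow\eta$ a \emph{backward move}.\\

\noindent
$\bullet$ For positive numbers $(z_i)_{i\in\Lambda}$, let $\nu_z$ be the product probability measure such that $\nu_z(\eta)$ is proportional to $\prod_i z_i^{\eta_i}$. For an edge at an inner bond,
\begin{equation}\label{eq:ratio}
\nu_z(\eta^i)=\frac{z_{i+1}}{z_i}\,\nu_z(\eta).
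\end{equation}

\noindent
$\bullet$ To a process $\eta$ evolving by forward and backward moves, we associate as usual a height function $(h_i^\eta)_{a-1\leq i\leq b}$. It is integer valued and satisfies $h^\eta_{i-1}-h^\eta_i=\eta_i$ for $i\in\Lambda$. A forward (resp.\ backward) move at bond $i$ increases (resp.\ decreases) $h_i^\eta$ by one. The initial height is defined up to an additive constant. The relation between heights and configurations gives at once:
\begin{equation}\label{eq:contact}
\text{if } h^\zeta\leq h^\eta \text{ and } h^\zeta_i=h^\eta_i,\quad\text{then}\quad \zeta_i\leq\eta_i \text{ and } \zeta_{i+1}\geq\eta_{i+1}.
\end{equation}

\begin{defi}
An admissible flow on $\Lambda$ consists of a probability measure $m$ on $\{0,1\}^\Lambda$ and, for each edge, of two non-negative numbers: a flow $w^+(\eta,i)$ from $\eta$ to $\eta^i$, and a flow $w^-(\eta,i)$ from $\eta^i$ to $\eta$. They are required to satisfy:
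\begin{enumerate}[$i)$]
\item at each configuration $\eta$, the total incoming flow equals the total outgoing flow, and both vanish if $m(\eta)=0$,
\item $w^+(\eta,i)\leq p_i\,m(\eta)$ at every bond,
\item $w^-(\eta,i)\geq q_i\,m(\eta^i)$ at every inner bond.
\end{enumerate}
Its current is $\sum_\eta\big(w^+(\eta,i)-w^-(\eta,i)\big)$.
\end{defi}

Multiplying the balance condition $i)$ by $\eta_j$ and summing over $\eta$, we see that the current does not depend on $i$.\\

\noindent
$\bullet$ A stationary measure $\mu$ on $\{0,1\}^\Z$ has a \emph{projection} on $\Lambda$. We take for $m$ its marginal and, with $\omega$ of law $\mu$,
\begin{align*}
w^+(\eta,i)&=p_i\,\mu(\omega_{|\Lambda}=\eta,\ \omega_i=1,\ \omega_{i+1}=0),\\
w^-(\eta,i)&=q_i\,\mu(\omega_{|\Lambda}=\eta^i,\ \omega_i=0,\ \omega_{i+1}=1).
\end{align*}
Stationarity, applied to the indicator functions of cylinders, gives $i)$. The projection is thus an admissible flow with current $\phi(\mu)$, and $ii)$, $iii)$ are equalities at inner bonds. The stationary law of the open process on an interval $\Lambda'\supset\Lambda$ is projected in the same way.

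\begin{proposition}\label{prop:flow} \ \\ \vspace*{-.4cm}
\begin{enumerate}
\item $J(\Lambda)$ is the largest current of an admissible flow on $\Lambda$.
\item $J(\Lambda)$ is non-increasing in $\Lambda$, and converges to $\Phi$ as $\Lambda\uparrow\Z$. Moreover, some stationary measure has current $\Phi$.
\end{enumerate}
\end{proposition}

\begin{proof}
1.\ The open process itself provides an admissible flow with current $J(\Lambda)$. Conversely, consider an admissible flow with current $j$. Let $\zeta$ be the Markov chain on the support of $m$ in which each move has for rate its flow divided by the mass of its starting point. By $i)$, $m$ is stationary for this chain. By $ii)$ and $iii)$, its forward moves have rates at most $p_i$, and its backward moves at inner bonds have rates at least $q_i$.

Let $\eta$ be the open process. We start both chains from their stationary laws, with heights such that $h^\zeta\leq h^\eta$. We couple them so that, for each bond and each direction, they move together at the smaller of their two rates. The order between the heights can only be broken at a bond $i$ where $h^\zeta_i=h^\eta_i$, in one of two ways.
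\begin{enumerate}[$\bullet$]
\item The chain $\zeta$ moves forward. Then $(\zeta_i,\zeta_{i+1})=(1,0)$, hence $(\eta_i,\eta_{i+1})=(1,0)$ by (\ref{eq:contact}). Since $\eta$ has the larger rate, it moves too.
\item The chain $\eta$ moves backward. Then $i$ is an inner bond and $(\eta_i,\eta_{i+1})=(0,1)$, hence $(\zeta_i,\zeta_{i+1})=(0,1)$. Since $\zeta$ has the larger rate, it moves too.
\end{enumerate}
The order is therefore preserved. The mean heights grow linearly, at speeds $j$ and $J(\Lambda)$, so that $j\leq J(\Lambda)$.\\

\noindent
2.\ Point 1.\ applied to projections gives $J(\Lambda')\leq J(\Lambda)$ for $\Lambda\subset\Lambda'$, and $\Phi\leq J(\Lambda)$. Now extend by zeros the stationary law of the open process on $[-N,N]$, and let $\mu$ be a weak limit point as $N\rightarrow+\infty$. It satisfies $\int Lf\,d\mu=0$ for every local $f$. Hence it is stationary, and its current is $\lim_N J([-N,N])$.
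\end{proof}

\section{Upper bounds on the current}

In this section, the environment is arbitrary.

\subsection{Proof of Point 1.\ of Theorem \ref{theo:crit} and of $a)\Rightarrow c)$}

We follow the entropy method of Holley and Stroock \cite{HoS}. Let $\mu$ be a stationary measure with current $\phi$, and let $(m,w^+,w^-)$ be its projection on $\Lambda=[a,b]$. For $a-1\leq i\leq b$, we set
$$D_i(\Lambda):=\sum_\eta\big|w^+(\eta,i)-w^-(\eta,i)\big|.$$
Since the rates are at most $1$, we have $\sum_\eta (w^++w^-)(\eta,i)\leq1$. Hence $|\phi|\leq D_i(\Lambda)\leq1$. By the triangle inequality, $D_i(\Lambda)$ is non-decreasing in $\Lambda$.

\begin{lemma}\label{lem:entropy}
We have
$$\sum_{i=a}^{b-1}D_i(\Lambda)^2\leq\phi\,(V_a-V_b)+\sqrt{D_{a-1}(\Lambda)}+\sqrt{D_b(\Lambda)}.$$
\end{lemma}

\begin{proof}
Edges with an endpoint of zero mass carry no flow, and we discard them. We write $d=w^+-w^-$. Multiplying the balance condition by $\log m(\eta)$ and summing over $\eta$ gives
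\begin{equation}\label{eq:balance}
\sum_{(\eta,i)}d(\eta,i)\log\frac{m(\eta)}{m(\eta^i)}=0.
\end{equation}
At an inner bond, $w^+=p_im(\eta)$ and $w^-=q_im(\eta^i)$. Its contribution to (\ref{eq:balance}) is thus
$$\sum_\eta d\,\log\frac{w^+}{w^-}-\phi\,(V_i-V_{i+1}).$$
From the inequality $(x-y)\log(x/y)\geq(x-y)^2/(x+y)$ and the Cauchy--Schwarz inequality, the first sum is at least $D_i(\Lambda)^2$.

Consider now an edge at a boundary bond. If $d>0$, then $m(\eta)\geq w^+\geq d$. Since $\log y\leq\sqrt y$, we get
$$d\,\log\frac{m(\eta^i)}{m(\eta)}\leq d\,\log\frac{m(\eta^i)}{d}\leq\sqrt{d\,m(\eta^i)}.$$
If $d<0$, then $m(\eta^i)\geq w^-\geq|d|$, and the left-hand side is likewise at most $\sqrt{|d|\,m(\eta)}$. The edges at a given boundary bond have pairwise disjoint endpoints. By the Cauchy--Schwarz inequality, this bond therefore contributes at least $-\sqrt{D_i(\Lambda)}$ to (\ref{eq:balance}). Adding all the contributions gives the result.
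\end{proof}

Assume first that $\phi>0$. Then $p_i\geq\phi$ for every $i$, by definition of the current. Moreover, Lemma \ref{lem:entropy} gives $(b-a)\phi^2\leq\phi(V_a-V_b)+2$, that is,
$$V_b-V_a\leq\frac2\phi-\phi\,(b-a).$$
This proves $a)\Rightarrow c)$.

Assume next that $\phi=0$, and set $D_i:=\sup_\Lambda D_i(\Lambda)$. Letting $\Lambda\uparrow\Z$ in Lemma \ref{lem:entropy}, we obtain $\sum_iD_i^2\leq2$. In particular $D_i\rightarrow0$ as $|i|\rightarrow+\infty$. A second application of the lemma then yields
$$\sum_{i\in\Z}D_i^2\leq\lim_{N\rightarrow+\infty}\left(\sqrt{D_{-N-1}}+\sqrt{D_N}\right)=0,$$
which is (\ref{eq:rev}). Conversely, (\ref{eq:rev}) clearly implies $\phi=0$. This proves Point 1.\qed

\subsection{The current through a barrier}

The following lemma is a version of the trap estimate of Lacoin and Yang \cite{LY}.

\begin{lemma}\label{lem:barrier}
For every $a<b$, we have $J([a,b])\leq2e^{-(V_b-V_a)/2}$.
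\end{lemma}

\begin{proof}
Let $z_i=\exp\left(\frac{V_a+V_b}{2}-V_i\right)$. Let $\zeta$ be the exclusion process on $[a,b]$ without creation or removal. By (\ref{eq:ratio}), it is reversible with respect to $\nu_z$, and we start it from this law. Let $\eta$ be the stationary open process, driven by the same Poisson clocks as $\zeta$ at the inner bonds. We set
$$M:=\max_{a-1\leq i\leq b}\big(h_i^\eta-h^\zeta_i\big),$$
and apply (\ref{eq:contact}) to the ordered heights $h^\eta\leq h^\zeta+M$. As in Proposition \ref{prop:flow}, moves at inner bonds do not increase $M$. A creation at $a$ can increase $M$ only if $\zeta_a\leq\eta_a=0$, and a removal at $b$ only if $\zeta_b\geq\eta_b=1$. Therefore
$$\E[M(t)-M(0)]\leq t\,\big(\nu_z(\zeta_a=0)+\nu_z(\zeta_b=1)\big)\leq t\left(\frac1{z_a}+z_b\right)=2t\,e^{-(V_b-V_a)/2}.$$
On the other hand, $h^\zeta_b$ is constant, while the mean of $h^\eta_b$ grows at speed $J([a,b])$. It remains to let $t\rightarrow+\infty$.
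\end{proof}

Together with Point 2.\ of Proposition \ref{prop:flow}, this gives the upper bounds of Theorem \ref{theo:bounds}. They are trivial if $H=0$ or $H_N=0$, since currents are at most $1$. Besides, (\ref{eq:drift}) implies that $\ell<\infty$. The implication $a)\Rightarrow c)$ thus shows that $\Phi=0$ when $\ell=\infty$.

\section{Construction of a current}

Until Subsection \ref{sub:end}, the environment takes its values in $[\delta,1]$ and $\ell<\infty$. We set
$$\lambda:=1+\log(1/\delta).$$
We shall construct an admissible flow with $m=\nu_z$. The numbers $z_i$ will be chosen so that detailed balance leaves some unused forward rate at each bond, and so that $z_i$ is exactly $1$ on a sequence of sites $(x_k)$. On these sites, the totally asymmetric exclusion process at density $1/2$ is stationary. Each of its long jumps will be carried out by nearest-neighbour moves, which are charged to the unused rates.

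\subsection{The density profile}

\begin{lemma}\label{lem:profile}
There exist positive numbers $(z_i)_{i\in\Z}$ and an increasing sequence of sites $(x_k)_{k\in\Z}$ such that, for all $i$ and $k$:
\begin{enumerate}[$i)$]
\item $z_{x_k}=1$ and $x_{k+1}-x_k\leq5\lambda\ell$,
\item $|\log z_i|\leq\frac{H+1}{2}+\lambda$ and $|\log z_{i+1}-\log z_i|\leq3\lambda$,
\item $\displaystyle p_i-q_i\frac{z_{i+1}}{z_i}\geq\frac{\delta}{3\ell}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $U_i:=V_i+i/\ell$. Its increments are at most $\lambda$ in absolute value, and
\begin{equation}\label{eq:U}
U_{i+\ell}\leq U_i-(H+1),\qquad\quad U_j-U_i\leq H+1\quad\text{for }i\leq j.
\end{equation}
The first inequality is the definition of $\ell$. It reduces the second one to the case $j-i<\ell$, which follows from the definition of $H$. We now introduce
$$U_i^+:=\max_{j\geq i}U_j,\qquad U_i^-:=\min_{j\leq i}U_j,\qquad u_i:=\frac{U_i^++U_i^-}{2}-U_i.$$
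The sequences $U^+$ and $U^-$ have increments in $[-\lambda,0]$. They satisfy $U^-\leq U\leq U^+$ and, from (\ref{eq:U}), $U^+-U^-\leq H+1$. Consequently,
\begin{equation}\label{eq:u}
|u_i|\leq\frac{H+1}{2},\qquad|u_{i+1}-u_i|\leq2\lambda,\qquad u_{i+1}-u_i\leq\log\frac{p_i}{q_i}-\frac1\ell.
\end{equation}

We claim that each interval $I=[i+1,i+\ell]$ contains a site where $|u|\leq\lambda$. From (\ref{eq:U}),
$$U_{i+\ell}\leq U_i-(H+1)\leq U_i^-.$$
Hence $U=U^-$, and so $u\geq0$, at a point of $I$ where $U$ is minimal. Similarly,
$$U_{i+1}\geq U_{i+\ell+1}+H+1\geq U^+_{i+\ell+1}.$$
Hence $U=U^+$, and so $u\leq0$, at a point of $I$ where $U$ is maximal. The claim follows, since the increments of $u$ are at most $2\lambda$ in absolute value.

We may thus choose sites $x_k$ such that $|u_{x_k}|\leq\lambda$ and $4\lambda\ell\leq x_{k+1}-x_k\leq5\lambda\ell$. Let $r$ be the function which equals $u$ at these sites and is affine in between. Then $|r_i|\leq\lambda$ and $|r_{i+1}-r_i|\leq\frac1{2\ell}$. We set
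$$z_i:=\exp(u_i-r_i).$$
Points $i)$ and $ii)$ follow from the construction and from (\ref{eq:u}). The last inequality of (\ref{eq:u}) gives $q_iz_{i+1}/z_i\leq p_ie^{-1/(2\ell)}$. This implies Point $iii)$, since $1-e^{-1/(2\ell)}\geq\frac1{3\ell}$.
\end{proof}

\subsection{Moving a particle from $x_k$ to $x_{k+1}$}

We fix an integer $K\geq1$, and we work on $\Lambda=[a,b]:=[x_{-K},x_K]$ with $\nu:=\nu_z$. We denote by $\one_x$ the configuration with a single particle at $x$.

Decomposing a long jump into nearest-neighbour moves is a classical tool for comparing Dirichlet forms, see \cite{DSC} and, in the presence of disorder, \cite{Qua}. Here we need a pointwise estimate, in which the factor $e^{-H/2}$ is paid only once. This is achieved by moving particles where the density is low, and holes where it is high.

\begin{lemma}\label{lem:path}
Let $-K\leq k<K$, $x=x_k$ and $y=x_{k+1}$. For every $\eta\in\{0,1\}^\Lambda$ with $\eta_x=1$ and $\eta_y=0$, there exists a sequence of forward moves inside $[x,y]$ which leads from $\eta$ to $\eta-\one_x+\one_y$, and along which every configuration $\zeta$ satisfies:
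\begin{enumerate}[$i)$]
\item $\zeta$ differs from $\eta$ at no more than $8$ sites,
\item $\nu(\zeta)\geq e^{-14\lambda-H/2}\,\nu(\eta)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We first describe two rules. Consider an increasing list of sites with first element $s$ and last element $t$, and a configuration $\omega$ with $\omega_s=1$ and $\omega_t=0$. Both rules transform $\omega$ into $\omega-\one_s+\one_t$. In each step, a particle goes from a site of the list to the next site of the list, which is empty.\\

\noindent
$\bullet$ \emph{The particle rule.} Let $s=v_0<\dots<v_n$ be the occupied sites of the list, and let $v_{n+1}=t$. Successively for $j=n,n-1,\ldots,0$, we bring the particle at $v_j$ to $v_{j+1}$, step by step along the list. The sites through which it passes are empty at that time. When this particle is at $v$, the configuration is $\zeta=\omega+\one_t-\one_{v_{j+1}}-\one_{v_j}+\one_v$, so that
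\begin{equation}\label{eq:part}
\frac{\nu(\zeta)}{\nu(\omega)}=\frac{z_t\,z_v}{z_{v_j}\,z_{v_{j+1}}}.
\end{equation}

\noindent
$\bullet$ \emph{The hole rule.} Let $t=v_0>\dots>v_n$ be the empty sites of the list, and let $v_{n+1}=s$. Successively for $j=n,n-1,\ldots,0$, we bring the hole at $v_j$ to $v_{j+1}$, step by step along the list. When this hole is at $v$, the configuration is $\zeta=\omega-\one_s+\one_{v_{j+1}}+\one_{v_j}-\one_v$, so that
\begin{equation}\label{eq:hole}
\frac{\nu(\zeta)}{\nu(\omega)}=\frac{z_{v_j}\,z_{v_{j+1}}}{z_s\,z_v}.
\end{equation}
With either rule, $\zeta$ differs from $\omega$ at no more than $4$ sites.\\

Let us call a site \emph{neutral} if $|\log z_i|\leq2\lambda$. The sites $x$ and $y$ are neutral. We apply the particle rule to $\eta$ and to the list of the neutral sites of $[x,y]$. By (\ref{eq:part}) and since $z_y=1$, each configuration $\omega$ so obtained satisfies
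\begin{equation}\label{eq:level1}
\nu(\omega)\geq e^{-6\lambda}\nu(\eta).
\end{equation}

It remains to decompose into forward moves each step $\omega\rightarrow\omega-\one_s+\one_t$, where $s<t$ are consecutive neutral sites. The increments of $\log z$ are at most $3\lambda$ in absolute value, so $\log z$ has constant sign strictly between $s$ and $t$. We are therefore in one of the two following cases.
\begin{enumerate}[$\bullet$]
\item If $z\leq e^{2\lambda}$ on $[s,t]$, we apply the particle rule to the list of all the sites of $[s,t]$. The ratio (\ref{eq:part}) is then at least $e^{-6\lambda}z_v$.
\item Otherwise $z\geq e^{-2\lambda}$ on $[s,t]$, and we apply the hole rule to the same list. The ratio (\ref{eq:hole}) is then at least $e^{-6\lambda}/z_v$.
\end{enumerate}
In both cases, Point $ii)$ of Lemma \ref{lem:profile} gives $\nu(\zeta)\geq e^{-7\lambda-(H+1)/2}\nu(\omega)$. Combined with (\ref{eq:level1}), this proves $ii)$. Each of the two levels of the construction modifies at most $4$ sites, which proves $i)$.
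\end{proof}

\subsection{Proof of Point 1.\ of Theorem \ref{theo:bounds}}

Let $\gamma>0$. We define a forward flow $f$ on the edges as the sum of the following contributions.
\begin{enumerate}[$\bullet$]
\item Each edge $(\eta,i)$ at a boundary bond receives $\frac\gamma2\,\nu(\eta)$.
\item For each $-K\leq k<K$ and each $\eta$ with $\eta_{x_k}=1$ and $\eta_{x_{k+1}}=0$, every edge of the path of Lemma \ref{lem:path} receives $\gamma\,\nu(\eta)$.
\end{enumerate}

Let us check that $f$ is balanced. A path contributes to the imbalance only at its two ends. Moreover, $\nu(\eta)$ does not depend on the variables $\eta_{x_k}$, because $z_{x_k}=1$. The outgoing flow minus the incoming flow at $\eta$ is therefore $\gamma\nu(\eta)$ times
$$
\frac{(1-\eta_a)-\eta_a}{2}+\sum_{k=-K}^{K-1}\Big(\eta_{x_k}(1-\eta_{x_{k+1}})-\eta_{x_{k+1}}(1-\eta_{x_k})\Big)+\frac{\eta_b-(1-\eta_b)}{2}.
$$
The sum telescopes to $\eta_a-\eta_b$, and the whole expression vanishes. The current of $f$, computed at bond $a-1$, is $\frac\gamma2\,\nu(\eta_a=0)=\gamma/4$.

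We next bound $f$ on an edge $(\zeta,i)$ at an inner bond. This bond lies in a single interval $[x_k,x_{k+1}]$, which has at most $5\lambda\ell+1$ sites. A path made of forward moves uses a given edge at most once. If the path issued from $\eta$ uses $(\zeta,i)$, then $\eta$ is obtained from $\zeta$ by modifying at most $8$ sites of this interval. There are at most $(5\lambda\ell+2)^8\leq(7\lambda\ell)^8$ such configurations. From Point $ii)$ of Lemma \ref{lem:path}, we deduce that
$$f(\zeta,i)\leq\gamma\,(7\lambda\ell)^8\,e^{14\lambda+H/2}\,\nu(\zeta).$$
We now choose
$$\gamma:=\frac{\delta}{3\ell}\,(7\lambda\ell)^{-8}\,e^{-14\lambda-H/2}.$$
Then (\ref{eq:ratio}) and Point $iii)$ of Lemma \ref{lem:profile} give
\begin{equation}\label{eq:capacity}
f(\zeta,i)\leq\frac{\delta}{3\ell}\,\nu(\zeta)\leq p_i\,\nu(\zeta)-q_i\,\nu(\zeta^i).
\end{equation}

Finally, we set $m=\nu$ and $w^+=w^-+f$, where $w^-(\zeta,i)=q_i\nu(\zeta^i)$ at inner bonds and $w^-=0$ at boundary bonds. This flow is balanced, since $f$ is. The constraint on $w^+$ follows from (\ref{eq:capacity}) at inner bonds, and from $\gamma/2\leq\delta$ at boundary bonds. The flow is thus admissible, and Proposition \ref{prop:flow} gives $J([x_{-K},x_K])\geq\gamma/4$. Letting $K\rightarrow+\infty$, we conclude that
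$$\Phi\geq\frac{\delta\,e^{-14\lambda}}{12\,(7\lambda)^8}\;\ell^{-9}\,e^{-H/2}.$$
\qed

\subsection{End of the proofs of Theorems \ref{theo:crit} and \ref{theo:bounds}}\label{sub:end}

\subsubsection{Proof of Points 2.\ and 3.\ of Theorem \ref{theo:crit}}

The implication $a)\Rightarrow c)$ was proved in Section 3, and $b)\Leftrightarrow c)$ is Lemma \ref{lem:hit} below. Assume that $c)$ holds. The rates $q_i$ need not be bounded from below, so we set
$$\delta:=e^{-A-\alpha}\inf_ip_i,\qquad\widetilde q_i:=\max(q_i,\delta).$$
Let $\widetilde V$ be the potential of the environment $(p_i,\widetilde q_i)$, which takes its values in $[\delta,1]$. At a modified bond, the increment of $\widetilde V$ is at most $-A-\alpha$. If $[i,j]$ contains $n$ modified bonds, they split it into $n+1$ stretches, possibly without any bond, to which (\ref{eq:drift}) applies. Hence
$$\widetilde V_j-\widetilde V_i\leq(n+1)A-\alpha(j-i-n)-n(A+\alpha)=A-\alpha(j-i).$$
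The length $\ell$ of the new environment is therefore finite, and its maximal current $\widetilde\Phi$ is positive by Point 1.\ of Theorem \ref{theo:bounds}. Since $\widetilde q\geq q$, a flow which is admissible for $(p,\widetilde q)$ is admissible for $(p,q)$. Proposition \ref{prop:flow} then yields $\Phi\geq\widetilde\Phi>0$, which is $a)$.

Point 3.\ follows from Points 1.\ and 2., applied to the environment and to its mirror image.\qed

\subsubsection{Proof of Point 2.\ of Theorem \ref{theo:bounds}}

We may assume that $\delta\leq e^{-1}$. Let us keep the rates of the bonds $0,\ldots,N$ and give the rates $(1,e^{-1})$ to all the other bonds. This does not change $J_N$. We denote by $H'$ and $\ell'$ the parameters of the new environment. Its potential has increments $-1$ on the modified bonds, so that $H'\leq H_N+2\lambda$. From Proposition \ref{prop:flow} and Point 1.\ of Theorem \ref{theo:bounds},
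\begin{equation}\label{eq:finite}
J_N\geq c\,e^{-\lambda}\,(\ell')^{-9}\,e^{-H_N/2}.
\end{equation}
Over $n$ consecutive bonds, the new potential increases by at most $H'-(n-N-1)$. Hence $\ell'\leq N+2H'+4$. Since $H'\leq\lambda(N+1)$, the result follows after decreasing $c$.\qed

\section{Random environments}

We now prove Theorem \ref{theo:iid}. The potential $V$ is here a random walk with bounded steps distributed as $\xi$. By Point 2.\ of Theorem \ref{theo:bounds},
\begin{equation}\label{eq:logJ}
\log J_N=-\frac{H_N}{2}+O(\log N),
\end{equation}
with a deterministic bound on the error.\\

\noindent
$\bullet$ If $\E[\xi]>0$, the law of large numbers gives $\max_{i\leq N}|V_i-i\,\E[\xi]|=o(N)$ almost surely. Hence $H_N/N\rightarrow\E[\xi]$, and Point 3.\ follows from (\ref{eq:logJ}).\\

\noindent
$\bullet$ If $\E[\xi]=0$, Donsker's theorem shows that $H_N/(\sigma\sqrt N)$ converges in law to $\sup_{t\leq1}(B_t-\inf_{s\leq t}B_s)$. By L\'evy's theorem, this variable has the law of $\sup_{t\leq1}|B_t|$. Point 2.\ follows from (\ref{eq:logJ}).\\

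\noindent
$\bullet$ If $\E[\xi]<0$, the error in (\ref{eq:logJ}) is too large, and we go back to (\ref{eq:finite}). By Point $ii)$ of Lemma \ref{lem:walk} below, almost surely for $N$ large, the potential of the modified environment satisfies (\ref{eq:drift}) with $A=C\log N$ and a fixed $\alpha\in]0,1[$. Thus $H'\leq C\log N$ and
$$\ell'\leq1+\frac{2C\log N+2}{\alpha}.$$
Together with the upper bound of Theorem \ref{theo:bounds}, this gives
$$\log J_N=-\frac{H_N}{2}+O(\log\log N).$$
Point 1.\ is then a consequence of Point $i)$ of Lemma \ref{lem:walk}.\qed

\section{Appendix}

For completeness, we prove here the two standard facts on random walks used above.

\begin{lemma}\label{lem:hit}
Assertions $b)$ and $c)$ of Theorem \ref{theo:crit} are equivalent.
\end{lemma}

\begin{proof}
For the particle reflected at a site $a$, the mean times $\tau_i$ to go from $i$ to $i+1$ satisfy $p_a\tau_a=1$ and $p_i\tau_i=1+q_{i-1}\tau_{i-1}$ for $i>a$. Solving this recursion and letting $a\rightarrow-\infty$, we obtain the classical formula
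$$\E_i[T_{i+1}]=\frac{e^{V_i}W_i}{p_i},\qquad\text{where}\quad W_i:=\sum_{j\leq i}e^{-V_j}.$$
It shows that $c)$ implies $b)$. Conversely, assume that these expectations are bounded by some $\tau>1$. Since $e^{V_i}W_i\geq1$ and $p_i\leq1$, we have $p_i\geq1/\tau$ and $W_i\leq\tau e^{-V_i}$. Hence $W_{i-1}=W_i-e^{-V_i}\leq(1-1/\tau)W_i$ and, for $i\leq j$,
$$e^{-V_i}\leq W_i\leq(1-1/\tau)^{j-i}\,W_j\leq\tau\,(1-1/\tau)^{j-i}\,e^{-V_j}.$$
This is (\ref{eq:drift}).
\end{proof}

\begin{lemma}\label{lem:walk}
Under the assumptions of Point 1.\ of Theorem \ref{theo:iid}, there exist $C>0$ and $\alpha\in]0,1[$ such that, almost surely:
\begin{enumerate}[$i)$]
\item $H_N=\frac1\kappa\log N+O(\log\log N)$,
\item for $N$ large and all $0\leq i\leq j\leq N+1$, $\;V_j-V_i\leq C\log N-\alpha(j-i)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By strict convexity, $\E[e^{\kappa\xi/2}]<1$. Chernoff's bound then provides $\alpha,\theta\in]0,1[$ such that $\Pb(V_n>-\alpha n)\leq\theta^n$ for every $n\geq1$. Let $n_N:=\lceil C_0\log N\rceil$, with $C_0$ so large that, for $N$ large,
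\begin{equation}\label{eq:chernoff}
\Pb(\exists n\geq n_N,\ V_n>-\alpha n)\leq N^{-3}.
\end{equation}
A union bound over $i$ and the Borel--Cantelli lemma give $ii)$ when $j-i\geq n_N$. For $j-i<n_N$, it suffices to use that the steps are bounded by $\lambda$.

We turn to $i)$. We stop the martingale $e^{\kappa V_n}$ when $V$ first exceeds $x>0$. Since $V_n\rightarrow-\infty$ and the overshoot is at most $\lambda$,
\begin{equation}\label{eq:cramer}
e^{-\kappa(x+\lambda)}\leq\Pb\Big(\sup_{n\geq0}V_n>x\Big)\leq e^{-\kappa x}.
\end{equation}
The upper bound gives $\Pb(\kappa H_N>\log N+2\log\log N)\leq(\log N)^{-2}$. This is summable along the powers of $2$, and $H_N$ is non-decreasing, whence the upper estimate in $i)$.

For the lower estimate, let $x=\frac1\kappa(\log N-3\log\log N)$. By (\ref{eq:chernoff}) and (\ref{eq:cramer}), the potential rises by more than $x$ within a given block of $n_N$ bonds with probability at least $e^{-\kappa\lambda}(\log N)^3/N-N^{-3}$. The interval $[1,N]$ contains $\lfloor(N-1)/n_N\rfloor$ disjoint such blocks. Therefore $\Pb(H_N\leq x)\leq\exp(-c'(\log N)^2)$ for some $c'>0$ and $N$ large, and we conclude by the Borel--Cantelli lemma.
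\end{proof}

\end{document}
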